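\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\Hdr}{H_{\mathrm{dR}}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\tQ}{\widetilde{Q}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}
\title{Computing the Cohomology Ring of a Smooth Projective Variety is
PSPACE-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that basic topological invariants of smooth complex projective
varieties, given by quadrics with integer coefficients, are complete for
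polynomial space. This holds for the rank of the cup product on the algebraic
de Rham cohomology of rational fourfolds, for the vanishing of
$H^1(X,\Z/\ell)$ on surfaces, and for the homeomorphism problem of simply
connected surfaces. It also holds for the dimension of $\Hdr^1$ of smooth
affine surfaces. Earlier $\PSPACE$ lower bounds for the cohomology of complex
projective varieties relied on singularities.
\end{abstract}

\section{Introduction}
Let $X$ be a smooth complex variety, given by equations with integer
coefficients. By Grothendieck's comparison theorem~\cite{gro:66}, the algebra
$H^\bullet(X,\C)$ is the algebraic de Rham cohomology $\Hdr^\bullet(X)$.
Scheiblechner made this description effective. He bounded the degrees of the
differential forms needed for affine $X$~\cite{sch:11,sch:12}, and he computed
$\Hdr^\bullet(X)$ for projective $X$ in parallel polynomial
time~\cite{sch:09}, whose counterpart in the Turing model is polynomial space.
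In this paper we prove lower bounds of the same strength. They hold in
dimensions two and four.

\subsection{Motivation}
The reason given in~\cite{sch:11} for regarding polynomial space as optimal is
the $\PSPACE$-hardness of Betti numbers of complex varieties~\cite{sch:07}.
However, as noted in~\cite{sch:09}, the hard instances are highly singular,
whereas the algorithm requires smooth input. So the upper and the lower bound
concern different classes of varieties.

There is reason to think that smoothness could make a difference. A smooth
connected complex variety is irreducible, so one cannot encode the
configuration graph of a machine by gluing lines. Moreover, several invariants
have recently moved below polynomial space. The Euler
characteristic~\cite{bcl:05} and the Hilbert polynomial of a smooth
equidimensional projective variety~\cite{bul:07} reduce to counting the
solutions of polynomial systems, and Andrews, Garg, and Schost placed the
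latter problem in the counting hierarchy~\cite{ags:26}. For a simply connected
projective surface this yields the Betti numbers, the Hodge numbers, and the
signature. By Freedman's theorem, only one further bit is needed to determine
the surface up to homeomorphism, namely the parity of its intersection form.
We will see that this bit is $\PSPACE$-complete.

\subsection{Known Cases}
Over the reals, $\PSPACE$-hardness goes back to Reif~\cite{rei:79} for
reachability and to B\"urgisser and Cucker~\cite{buc:06} for Betti numbers.
The closest earlier result to ours is that of~\cite{sch:07} for singular
complex varieties. For the cohomology of smooth complex projective varieties,
the lower bounds known to us come from counting problems, such as the
$\#\mathsf{P}$-hardness of counting the points of a finite variety.

Our proofs use several classical ideas. We encode bit strings by roots of
unity, following Plaisted~\cite{pla:84}, and replace generic constants by
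rapidly growing integers, as in~\cite{koi:97}. Our surfaces are Kummer covers
in the sense of Hirzebruch~\cite{hir:83}. That divisibility relations among
branch curves produce torsion in a cover is well known, see for
instance~\cite{bea:80}. Our argument for the centrality of a meridian follows
the method of Zariski and Nori~\cite{nor:83}.

\subsection{Main Result}
We show that the following problems are $\PSPACE$-complete, even for varieties
cut out by quadrics (see Theorem~\ref{thm:main}).
\begin{itemize}
\item Given a smooth projective rational fourfold $W$, compute the rank of the
product $\Hdr^2(W)\otimes\Hdr^2(W)\to\Hdr^4(W)$, or the rank of $\pi_3(W)$.
\item Given a smooth projective surface $X$, decide whether
$H^1(X,\Z/\ell)=0$. Here $\ell$ is any fixed prime.
\item Given two simply connected smooth projective surfaces, decide whether
they are homeomorphic.
\item Given a smooth affine surface $Y$, compute $\dim\Hdr^1(Y)$.
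\end{itemize}
One natural case remains open. We do not prove hardness for the
\emph{dimensions} alone of the de Rham cohomology groups of a smooth
\emph{projective} variety. In degree zero this amounts to counting irreducible
components, whose complexity is unknown~\cite{agos:26}.

\section{Preliminaries}\label{sec:basics}

Topological notions refer to the Euclidean topology, and $H^\bullet(X)$ denotes
cohomology with complex coefficients. For smooth $X$ we identify it with
$\Hdr^\bullet(X)$. We write $b_i$ for the Betti numbers and $\chi$ for the
topological Euler characteristic.

An input variety is given by densely encoded integer polynomials, and the
dimension of the ambient space is part of the input. Properties such as
smoothness are promised. A problem is \emph{$\PSPACE$-complete} if it can be
solved in polynomial space, and every language in $\PSPACE$ reduces in
deterministic polynomial time to instances that satisfy the promise. For
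numerical invariants we will show that already the parity is hard.
\emph{Exponential} means at most $2^{N^{O(1)}}$ for input size $N$. We use
freely that polylogarithmic parallel time implies polylogarithmic
space~\cite{bor:77}, so that a bounded number of such computations on data of
exponential size can be composed in polynomial space.

A \emph{program} is a straight-line program that starts with the variables and
the constant $1$. Each instruction forms a product or a $\Q$-linear combination
of two earlier results, with the coefficients written in binary. The $k$-th
result has degree at most $2^k$, and its coefficients have bit size exponential
in the size of the program.

We need four standard facts.

\begin{enumerate}
\item[(F1)] \emph{Quantifier elimination.} Let $S\subseteq\R^k$ be defined by
an existential formula with polynomially many variables and polynomials, whose
degrees and bit sizes are at most exponential. Then $S$ has a quantifier-free
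description by exponentially many integer polynomials of exponential degree
and bit size~\cite[Theorem~14.16]{bpr:06}. If the formula has polynomial size,
such a description can be computed in polynomial space~\cite{ren:92}. If $S$
has empty interior, then $S$ lies in the union of the zero sets of the nonzero
polynomials in this description.

\item[(F2)] \emph{Bertini theorems.} Let $V$ be a smooth irreducible variety
and $\varphi\colon V\to\proj^r$ a morphism whose image has dimension at least
two. For a general hyperplane $\Lambda$, the set $\varphi^{-1}(\Lambda)$ is
irreducible and $\pi_1(\varphi^{-1}(\Lambda))\to\pi_1(V)$ is onto. If $V$ is
projective, then $\varphi^{-1}(\Lambda)$ is connected for every
hyperplane~\cite[Theorems~1.1 and~2.1]{ful:81}.

\item[(F3)] \emph{Complements of divisors.} Let $D$ be a reduced divisor on a
smooth connected variety $V$. The map $\pi_1(V\setminus D)\to\pi_1(V)$ is onto,
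and its kernel is generated by the meridians of $D$. The meridians of one
irreducible component are conjugate. For any field $F$ there is an exact
sequence
$$
0\to H^1(V,F)\to H^1(V\setminus D,F)\to\bigoplus_C F\cdot C\to H^2(V,F),
$$
where $C$ runs over the irreducible components of $D$ and is mapped to its
class.

\item[(F4)] \emph{Four-manifolds.} Two closed simply connected smooth
$4$-manifolds are homeomorphic if and only if their intersection forms have the
same rank, the same parity, and the same signature up to sign. This combines
the theorems of Freedman and Donaldson with the classification of indefinite
forms, see~\cite[\S1.2]{gos:99}. For a simply connected smooth projective
surface $X$, the rank is $\chi(X)-2$, the signature is $(K_X^2-2\chi(X))/3$,
and the form is even if and only if the canonical class $K_X$ vanishes in
$H^2(X,\Z/2)$.
\end{enumerate}

Our source of hardness is the usual configuration graph. We need it in the
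following normal form. In $\{0,1\}^{n+1}$, where $n\ge2$ and the bits are
numbered from $0$ to $n$, we single out the strings
\begin{align*}
\acc&=(0,0,0,\ldots,0), & \st&=(0,1,0,\ldots,0),\\
\rej&=(1,0,0,\ldots,0), & \st'&=(1,1,0,\ldots,0).
\end{align*}

\begin{lemma}\label{lem:machine}
Let $\mathcal{L}\in\PSPACE$. Given a word $x$, one can construct in polynomial
time a Boolean circuit for the adjacency relation of an undirected graph $H_0$
on some $\{0,1\}^{n+1}$, with a loop at each vertex, such that:
\begin{enumerate}
\item $H_0$ has two components, one containing $\acc$ and $\st'$, the other
containing $\rej$;
\item $\st$ lies in the component of $\acc$ if and only if $x\in\mathcal{L}$;
\item $\st$ is not adjacent to $\rej$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a deterministic polynomial space machine for $\mathcal{L}$. Let the
strings with last bit $1$ encode pairs of a configuration and a step counter
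which is long enough for the computation on $x$. Define a map $\nu$ on strings
as follows. It fixes $\acc$ and $\rej$, sends $\st$ to the initial pair, and
sends $\st'$ and the pairs with an accepting configuration to $\acc$. On a pair
with a non-halting configuration and a counter that is not full, it performs
one step and increases the counter. All other strings go to $\rej$. Every orbit
of $\nu$ ends in $\acc$ or in $\rej$. Join each string $b$ to $b$ and to
$\nu(b)$.
\end{proof}

\section{Effective Projective Embeddings}\label{sec:embed}
Our varieties will first be given by equations of exponential degree. In affine
space one lowers the degree by adding a variable for each instruction of a
program. In projective space this creates unwanted points at infinity. The
purpose of this section is to avoid them.

Let $\Pi=\proj^{n_1}\times\cdots\times\proj^{n_k}$, where $k$ and the $n_i$ are
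bounded by a constant. A \emph{chart} of $\Pi$ is obtained by setting one
coordinate of each factor equal to $1$. We call a closed subscheme
$V\subseteq\Pi$ \emph{succinct} if it is given by a program that computes, for
each chart, generators of the ideal of $V$ in that chart. A section of
$\Oh_V(d)$, with $d\in\Z^k$ written in binary, is \emph{succinct} if it is
given by a program that computes a polynomial representing it on each chart.
When we say that a construction is succinct, we mean that these programs can be
found in polynomial time. The common zero scheme of succinct sections is
clearly succinct.

\begin{lemma}\label{lem:bundle}
Let $V$ be succinct, $r$ a constant, and $d_0,\ldots,d_r\in\Z^k$. Let $P\to V$
be the bundle of lines in $\bigoplus_j\Oh_V(d_j)$. Then $P$ is succinct, and so
are its homogeneous fiber coordinates
$z_j\in H^0(P,\Oh(d_j)\otimes\Oh_P(1))$ and the pull-backs of succinct
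sections.
\end{lemma}
We say that $z_j$ has \emph{weight} $d_j$.
\begin{proof}
After twisting all summands by the same line bundle we may assume $d_j\le0$.
For a chart $\sigma$, let $m_{\sigma j}$ be the monomial of degree $-d_j$ in the
coordinates that equal $1$ on $\sigma$. It has a short program by repeated
squaring. The sections $T_{\sigma j}:=m_{\sigma j}z_j$ of $\Oh_P(1)$ embed $P$
in the product of $V$ with a projective space of bounded dimension. Over a
chart $\tau$, the image is defined by the linear equations
$T_{\sigma j}=m_{\sigma j}T_{\tau j}$, and $z_j$ is represented by $T_{\tau j}$.
\end{proof}

\begin{theorem}\label{thm:quadrics}
Given a reduced succinct scheme $V$, one can compute in polynomial time
quadratic forms over $\Z$ whose zero scheme in projective space is isomorphic
to $V$.
\end{theorem}

The proof passes through a product of polynomially many projective spaces. The
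Segre embedding of such a product is exponentially large, a difficulty that is
related to the restriction to boundedly many factors in~\cite{isi:16}. We
replace it by an embedding based on the multiplication of polynomials.

\begin{lemma}\label{lem:product}
Let $V\subseteq\proj^{n_1}\times\cdots\times\proj^{n_k}$ be defined by
multihomogeneous forms over $\Q$ of total degree at most three, where now $k$
and the $n_i$ are arbitrary and given in unary. Then one can compute in
polynomial time quadratic forms over $\Z$ that define a projective scheme
isomorphic to $V$.
\end{lemma}
\begin{proof}
Let $R_m$ be the space of univariate polynomials of degree at most $m$, and
identify $\proj^{n_i}$ with $\proj(R_{n_i})$. Map $(l_1,\ldots,l_k)$ to the point
$(T_1:\cdots:T_k)$, where
$$
T_i=(l_1\cdots l_{i-1})\otimes l_i\otimes(l_{i+1}\cdots l_k)\in
R_{n_1+\cdots+n_{i-1}}\otimes R_{n_i}\otimes R_{n_{i+1}+\cdots+n_k}.
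$$
The target is a projective space of polynomial dimension. The image lies in the
subscheme $\Sigma$ defined by the Segre quadrics, which say that each $T_i$ is
decomposable, and by the linear equations
\begin{equation}\label{eq:link}
\mu_{12}(T_i)=\mu_{23}(T_{i+1}),\qquad 1\le i<k.
\end{equation}
Here $\mu_{12}$ multiplies the first two tensor factors and $\mu_{23}$ the last
two.

We claim that the map is an isomorphism onto $\Sigma$. Consider a point of
$\Sigma$ with values in a local ring. Some $T_i$ is unimodular, that is, nonzero
over the residue field. Then $T_i=a_i\otimes l_i\otimes b_i$ with unimodular
factors. Products of unimodular polynomials are unimodular, so
by~\eqref{eq:link} the same holds for all $i$. The middle factors $l_i$
therefore define a morphism from $\Sigma$ to the product, which is a left
inverse of our map. Now~\eqref{eq:link} reads
$a_il_i\otimes b_i=a_{i+1}\otimes l_{i+1}b_{i+1}$. For $i=1,2,\ldots$ in turn,
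rescale $a_{i+1}$ and $b_{i+1}$ by mutually inverse units, so that
$a_{i+1}=a_il_i$ and $b_i=l_{i+1}b_{i+1}$. This shows that $(T_1,\ldots,T_k)$ is
the image of $(l_1,\ldots,l_k)$ multiplied by the unit $a_1b_k$. The claim
follows.

By fixing the first and the third index of $T_i$ we obtain its \emph{slices}.
All slices are multiples of $l_i$, and locally one of them is a unit multiple.
In each equation of $V$, substitute slices for the at most three vectors $l_i$
that occur, in all possible ways. This gives polynomially many equations of
degree at most three which define $V$ in $\Sigma$. Finally, multiply all
equations by all monomials that raise their degree to four, apply the second
Veronese embedding, add the quadrics defining its image, and clear
denominators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
Since the number of factors of $\Pi$ is bounded, we may use the Segre embedding
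to assume $V\subseteq\proj^N$. Fix a chart $x_j\ne0$ and let $s$ be the length
of its program. After appending an idle instruction, the given generators of
the ideal have degree less than $2^s$. For $0\le k\le s$ let $\Phi_{jk}$ be the
morphism from $\proj^N$ to a projective space with the coordinates
$$
x_0^{2^k},\ldots,x_N^{2^k}\qquad\text{and}\qquad y_g:=x_j^{2^k}g(x/x_j),
$$
where $g$ runs over the constant $1$, the variables, and the first $k$ results.
These are forms of degree $2^k$ without a common zero.

Each coordinate of $\Phi_{j,k+1}$ is a quadratic form in the coordinates of
$\Phi_{jk}$. Indeed, it is a square, or one of $y_1y_g$, $y_gy_{g'}$, and
$y_1(\alpha y_g+\alpha'y_{g'})$. Proportionality of two vectors is expressed by
$2\times2$ minors, and $\Phi_{j0}$ is linear. Hence the joint graph of all
$\Phi_{jk}$, which is isomorphic to $\proj^N$, is defined by multihomogeneous
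equations of total degree at most three.

For each generator $g$ in the $j$-th chart, add the equation saying that the
coordinate $y_g$ of $\Phi_{js}$ vanishes. This form is divisible by $x_j$, so it
vanishes on all of the reduced scheme $V$. Together these equations define $V$
in every chart. Now apply Lemma~\ref{lem:product}.
\end{proof}

\section{Varieties Attached to a Graph}\label{sec:graph}
Fix a prime $\ell$. Let $H$ be an undirected graph on $\{0,1\}^{n+1}$ with a
loop at each vertex, given by a Boolean circuit. Let $p_0,\ldots,p_n$ be
distinct primes of polynomial magnitude, and let $M$ be a common multiple of
$\ell,p_0,\ldots,p_n$ of polynomial bit size. We label the $M$-th roots of unity
by the surjective map
$$
\beta\colon\mu_M\to\{0,1\}^{n+1},\qquad
\beta_i(u)=1\iff u^{M/p_i}\ne1,
$$
and put
$$
Z:=\{(u,v)\in\mu_M\times\mu_M\mid\beta(u)\text{ is adjacent to }\beta(v)\}.
$$
We view $Z$ both as a finite subset of $Q:=\proj^1\times\proj^1$ and as the edge
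set of a bipartite graph $G$ on two copies of $\mu_M$. Let $\mK$ be the
partition of $\mu_M$ into the preimages of the components of $H$, and
$c:=|\mK|$. Since $Z$ contains the diagonal, $G$ has no isolated vertices, and
its components are the sets $K\sqcup K$ with $K\in\mK$.

\subsection{Blowing Up the Edges}

\begin{lemma}\label{lem:idempotent}
One can construct in polynomial time a program for polynomials
$e,A,B\in\Q[u,v]$ such that $e=0$ on $Z$, $e=1$ on $\mu_M^2\setminus Z$, and
\begin{equation}\label{eq:idempotent}
e(1-e)=A\cdot(u^M-1)+B\cdot(v^M-1).
\end{equation}
\end{lemma}
\begin{proof}
Write the circuit for non-adjacency with negations and conjunctions. We attach
to each gate a polynomial which takes the value of that gate on $\mu_M^2$,
together with an identity of the form~\eqref{eq:idempotent}. For the input
$\beta_i(u)$ take $g=1-\frac1{p_i}\sum_{k=0}^{p_i-1}y^k$ with $y=u^{M/p_i}$.
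Then $g(1-g)$ is a polynomial in $y$ of degree less than $2p_i$ which is
divisible by $y^{p_i}-1=u^M-1$, and we compute the quotient. The inputs
$\beta_i(v)$ are treated alike. A negation replaces $g$ by $1-g$ and keeps the
identity. For a conjunction we take $gg'$ and use
$$
gg'(1-gg')=g'^2\cdot g(1-g)+g\cdot g'(1-g').\qedhere
$$
\end{proof}

\begin{example}\label{ex:small}
Let $\ell=p_0=2$ and $M=4$, and let $H$ consist of two loops. Then $Z$ is the
subset of $\mu_4^2$ where $u^2=v^2$, and $\mK=\{\{\pm1\},\{\pm i\}\}$. We can
take $e=(1-u^2v^2)/2$, $A=-v^4/4$, and $B=-1/4$.
\end{example}

Write $u=u_1/u_0$, $v=v_1/v_0$, and $\rho=u_0v_0$. Let $s$ be the length of the
program in Lemma~\ref{lem:idempotent}, and fix a multiple $L$ of $\ell$ of
polynomial bit size with $L>\max\{M,2^s\}$. Put
$$
f_0:=\rho^Le,\quad f_1:=u_1^M-u_0^M,\quad f_2:=v_1^M-v_0^M,\quad
\psi:=\rho^L(1-e),
$$
and $A':=\rho^{2L}A/u_0^M$, $B':=\rho^{2L}B/v_0^M$. These are bihomogeneous
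forms. They are succinct, because we can compute $\rho^{2^k}g$ for the first $k$
results $g$ by induction on $k$. By~\eqref{eq:idempotent} they satisfy
\begin{equation}\label{eq:syzygy}
\psi f_0=A'f_1+B'f_2.
\end{equation}

\begin{lemma}\label{lem:blowup}
In the $\proj^2$-bundle over $Q$ with coordinates $z_i$ of weight $\deg f_i$,
the equations
$$
z_if_j=z_jf_i\quad(0\le i<j\le2),\qquad\psi z_0=A'z_1+B'z_2
$$
define the blow-up $\tQ$ of $Q$ in $Z$. In particular, $\tQ$ is succinct.
\end{lemma}
\begin{proof}
The common zero set of $f_0,f_1,f_2$ is $Z$. Away from $Z$, the first equations
define a section of the bundle, on which the last equation holds
by~\eqref{eq:syzygy}. Near a point of $Z$ the form $\psi$ is a unit, so the last
equation eliminates $z_0$. By~\eqref{eq:syzygy}, the other equations then follow
from $z_1f_2=z_2f_1$. Since $f_1,f_2$ are local coordinates, this is the
equation of the blow-up.
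\end{proof}

Let $E_{uv}$, $(u,v)\in Z$, be the exceptional curves, $E$ their sum, and
$h_1,h_2$ the classes of $\Oh(1,0)$ and $\Oh(0,1)$. We use the same symbols for
the pull-backs of these classes. For $u,v\in\mu_M$, the strict transforms $C_u$
of $\{u\}\times\proj^1$ and $C'_v$ of $\proj^1\times\{v\}$ have the classes
\begin{equation}\label{eq:classes}
[C_u]=h_1-\sum_{v:\,(u,v)\in Z}E_{uv},\qquad
[C'_v]=h_2-\sum_{u:\,(u,v)\in Z}E_{uv}.
\end{equation}
The zero divisors of $z_1$ and $z_2$ on $\tQ$ are the smooth curves
$D_1:=\bigsqcup_uC_u$ and $D_2:=\bigsqcup_vC'_v$. The curves $C_u$ and $C'_v$ are
disjoint if $(u,v)\in Z$, and otherwise they meet transversally in one point.

\begin{corollary}\label{cor:affine}
The smooth surface $Y:=\tQ\setminus(D_1\cup D_2\cup\{\rho=0\})$ is affine, and
$\dim\Hdr^1(Y)=c$. Equations of degree at most two for $Y$ can be computed in
polynomial time.
\end{corollary}
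\begin{proof}
Setting $u_0=v_0=z_1=1$ in Lemma~\ref{lem:blowup} and adjoining an inverse of
$z_2$ realizes $Y$ as a closed subscheme of $\C^5$. Introducing a variable for
each instruction gives equations of degree at most two.

By (F3), $H^1(Y)$ is the space of linear relations among the classes of the
removed curves. The two lines $\rho=0$ have the classes $h_1$ and $h_2$, which
together with the $E_{uv}$ form a basis of $H^2(\tQ)$. By~\eqref{eq:classes},
the relations correspond to the families $(x_u),(x'_v)$ with $x_u+x'_v=0$ for
all $(u,v)\in Z$. There is one free parameter for each component of $G$.
\end{proof}

\subsection{The Surface}
To obtain a projective surface, we branch along $D_1$ and $D_2$ instead of
removing them. We need two auxiliary branch curves. Call a monomial on $Q$
\emph{pure} if it involves only one of $u_0,u_1$ and only one of $v_0,v_1$. Let
$\mathfrak{d}$ be the linear system on $\tQ$ spanned by the nine sections $z_0$,
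$mz_1$, and $m'z_2$, where $m$ and $m'$ run over the pure monomials of bidegree
$(L-M,L)$ and $(L,L-M)$, respectively. It has no base points. The functions
$u^{L-M}$ and $v^L$ are quotients of its sections, so it maps $\tQ$ onto a
surface.

\begin{lemma}\label{lem:general}
One can construct in polynomial time succinct sections $s_3,s_4$ in
$\mathfrak{d}$ whose zero divisors $D_3,D_4$ are smooth and irreducible, and such
that $D:=D_1+D_2+D_3+D_4$ is reduced with simple normal crossings.
\end{lemma}
\begin{proof}
Put $s_1:=z_1$ and $s_2:=z_2$. The pairs $(s_3,s_4)$ with real coefficients are
parametrized by $\gamma\in\R^{18}$. Call $\gamma$ bad if, at some point of $\tQ$,
the differentials of those $s_i$ that vanish there are linearly dependent. By
Bertini's theorem the bad set has empty interior. By the Jacobian criterion it is
defined by an existential formula as in (F1). Hence there is a number
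$\delta\ge1$ of polynomial bit size, depending only on the input size, such that
each bad $\gamma$ is a zero of a nonzero integer polynomial $q$ of degree at most
$\delta$ with coefficients bounded by $2^\delta$.

The substitution $\gamma_j=t^{(\delta+1)^{j-1}}$ turns such a $q$ into a
univariate polynomial with the same nonzero coefficients. Its roots have
absolute value at most $1+2^\delta$. So $t=2^{\delta+2}$ gives a good $\gamma$,
which has a short program by repeated squaring. The smooth curves $D_3$ and
$D_4$ are connected by (F2).
\end{proof}

Consider the $\proj^3$-bundle over $\tQ$ whose coordinates $w_1,\ldots,w_4$ have
the weights $(M/\ell,0)$, $(0,M/\ell)$, $(L/\ell,L/\ell)$, $(L/\ell,L/\ell)$,
pulled back from $Q$. Let $X=X(H)$ be the succinct subscheme defined by
$$
w_i^\ell s_j=w_j^\ell s_i,\qquad1\le i<j\le4,
$$
and let $\varphi\colon X\to\tQ$ be the projection. The $s_j$ have no common
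zero. Where $s_j\ne0$ we have $w_j\ne0$, and $X$ is given by the three equations
$(w_i/w_j)^\ell=s_i/s_j$. Since $D$ has normal crossings, $X$ is a smooth
surface. Furthermore, $\varphi$ is a Galois cover, branched along $D$, with group
$$
\Delta:=(\Z/\ell)^4/\langle\epsilon_1+\epsilon_2+\epsilon_3+\epsilon_4\rangle.
$$
The monodromy along a meridian of $D_i$ is the $i$-th unit vector $\epsilon_i$.
These vectors generate $\Delta$, so $X$ is connected.

\begin{theorem}\label{thm:pi1}
Let $N:=\{(x_K)\in(\Z/\ell)^{\mK}\mid\sum_Kx_K=0\}$ and
$\kappa:=(|K|)_{K\in\mK}\in N$. Let $F\subseteq\tQ$ be the union of a general
vertical and a general horizontal line. Then
$$
\pi_1(X)\simeq N/\langle\kappa\rangle\qquad\text{and}\qquad
\pi_1(X\setminus\varphi^{-1}(F))\simeq N.
$$
\end{theorem}
\begin{proof}
We treat both statements at once by also allowing $F=\emptyset$. The divisor
$D+F$ has simple normal crossings. Put $U:=\tQ\setminus(D\cup F)$, and let
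$\Gamma$ be the quotient of $\pi_1(U)$ by the $\ell$-th powers of all meridians
of $D$. The group $\pi_1(\varphi^{-1}(U))$ is the kernel of $\pi_1(U)\to\Delta$,
and these $\ell$-th powers are exactly the meridians of $\varphi^{-1}(D)$. So (F3)
gives
$$
\pi_1(X\setminus\varphi^{-1}(F))\simeq\ker(\Gamma\to\Delta).
$$

We claim that a meridian $g_3$ of $D_3$ is central in $\pi_1(U)$. Choose a
tubular neighborhood $T$ of $D_3$ that meets the other components of $D+F$ in
fibers. Then $T\cap U$ is an oriented bundle of punctured discs over a connected
base, so the meridian is central in $\pi_1(T\cap U)$. All members of
$\mathfrak{d}$ that are close to $D_3$ lie in $T$. By (F2), applied to $U$, one of
them, say $C$, has the property that $\pi_1(C\cap U)\to\pi_1(U)$ is onto.
Therefore $\pi_1(T\cap U)\to\pi_1(U)$ is onto, and the claim follows. In the same
way a meridian $g_4$ of $D_4$ is central.

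The central subgroup $\langle g_3,g_4\rangle$ of $\Gamma$ has order at most
$\ell^2$. Hence it maps isomorphically onto
$\langle\epsilon_3,\epsilon_4\rangle\simeq(\Z/\ell)^2$. With
$\overline\Gamma:=\Gamma/\langle g_3,g_4\rangle$ we obtain
\begin{equation}\label{eq:kernel}
\ker(\Gamma\to\Delta)\simeq
\ker\big(\overline\Gamma\to\Delta/\langle\epsilon_3,\epsilon_4\rangle
\simeq\Z/\ell\big),
\end{equation}
where $\epsilon_1$ and $\epsilon_2$ correspond to $1$ and $-1$.

By (F3), $\overline\Gamma$ is the quotient of
$\pi_1(\tQ\setminus(D_1\cup D_2\cup F))$ by the $\ell$-th powers of the meridians
of $D_1$ and $D_2$. If we remove $E$ as well, we get a product of two punctured
projective lines. Their fundamental groups are generated by meridians $a_u$ and
$b_v$, where $u,v\in\mu_M$. For $F\ne\emptyset$ these generators are free. For
$F=\emptyset$ they satisfy the relations $\prod_ua_u=1$ and $\prod_vb_v=1$, in a
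suitable order. A meridian of $E_{uv}$ is conjugate to $a_ub_v$. So
$\overline\Gamma$ is the direct product of the two fundamental groups modulo the
relations
$$
a_u^\ell=b_v^\ell=1,\qquad a_ub_v=1\quad\text{for }(u,v)\in Z.
$$
As $G$ has no isolated vertices, each generator of one factor equals an element
of the other factor. Thus $\overline\Gamma$ is abelian, with one generator for
each component of $G$. It is $(\Z/\ell)^{\mK}$ if $F\ne\emptyset$, and
$(\Z/\ell)^{\mK}/\langle\kappa\rangle$ if $F=\emptyset$. The map to $\Z/\ell$
in~\eqref{eq:kernel} is the sum of the coordinates.
\end{proof}

\begin{example}[cont.]
In Example~\ref{ex:small} both classes of $\mK$ have two elements, so
$\pi_1(X)\simeq\Z/2$. One can write down the double cover. On $\tQ$, the divisor
of $(u^2-1)/(v^2-1)$ contains no exceptional curve, because no edge joins the two
components of $G$. Its pull-back to $X$ is therefore divisible by two, and the
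square root of this function defines an unramified cover of $X$.
\end{example}

Components of odd size can disappear from the fundamental group. We show next
that the intersection form still detects them.

\begin{theorem}\label{thm:parity}
The numbers $\chi(X)$ and $K_X^2$ depend only on $\ell$, $M$, $L$, and $|Z|$.
Suppose that $\ell=2$ and $M\equiv2\pmod4$. Then the following holds.
\begin{enumerate}
\item If $c=1$, then $X$ is simply connected and its intersection form is odd.
\item If $c=2$ and both classes in $\mK$ have odd size, then $X$ is simply
connected and its intersection form is even.
\end{enumerate}
\end{theorem}
\begin{proof}
The classes of $K_{\tQ}$, $D_1$, and $D_2$ are $E-2h_1-2h_2$, $Mh_1-E$, and
$Mh_2-E$. The curves $D_3$ and $D_4$ have the class $L(h_1+h_2)-E$, and
$E^2=-|Z|$. This determines $K_X^2=\ell^3(K_{\tQ}+(1-1/\ell)D)^2$. It also
determines the number of crossings of $D$ and, by adjunction, the numbers
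$\chi(D_i)$. Moreover, $\chi(\tQ)=4+|Z|$. Since a point on exactly $j$ of the
$D_i$ has $\ell^{3-j}$ preimages, $\chi(X)$ is determined as well.

Now let $\ell=2$ and $M\equiv2\pmod4$. In both cases $\pi_1(X)$ is trivial by
Theorem~\ref{thm:pi1}. We compute in $H^2(X,\Z/2)$. Each component of $D$ pulls
back to twice a divisor, so~\eqref{eq:classes} gives
\begin{equation}\label{eq:modTwo}
h_1=\sum_{v:\,(u,v)\in Z}E_{uv}\quad\text{for each }u,\qquad
h_2=\sum_{u:\,(u,v)\in Z}E_{uv}\quad\text{for each }v.
\end{equation}
Summing over all $u$ shows $E=Mh_1=0$, hence $\varphi^*K_{\tQ}=0$. Let $R_i$ be
the zero divisor of $w_i$. By the choice of the weights, $R_3-R_4$ has class zero
and $R_1-R_2$ has class $\frac M2(h_1-h_2)$. The ramification formula yields
$$
K_X=\varphi^*K_{\tQ}+R_1+R_2+R_3+R_4=h_1+h_2.
$$

For $K\in\mK$, sum the two equations in~\eqref{eq:modTwo} over $u\in K$ and over
$v\in K$, respectively. The right-hand sides agree, so $|K|(h_1+h_2)=0$. In the
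second case this means $K_X=0$, and the form is even by (F4).

In the first case $X\setminus\varphi^{-1}(F)$ is simply connected by
Theorem~\ref{thm:pi1}. By (F3), the components of $\varphi^{-1}(F)$ are then
linearly independent in $H^2(X,\Z/2)$. The divisor $\varphi^*F$ is reduced, so the
sum of these components is $h_1+h_2$. Hence $K_X\ne0$, and the form is odd.
\end{proof}

\subsection{The Fourfold}
De Rham cohomology sees neither torsion nor parity. We now make the number $c$
visible in its multiplication.

\begin{theorem}\label{thm:fourfold}
There is a succinct smooth projective rational fourfold $W=W(H)$ with
$$
b_2(W)=M^2+2M+4-|Z|,\qquad b_3(W)=0,\qquad b_4(W)=2M^2+4M+6,
$$
such that the product $\Hdr^2(W)\otimes\Hdr^2(W)\to\Hdr^4(W)$ has rank
$$
2M^2+6M+6-|Z|-c.
$$
\end{theorem}

For a smooth projective fourfold $V$, denote by
$I(V):=H^4(V)/(H^2(V)\cdot H^2(V))$ the cokernel of the product.

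\begin{lemma}\label{lem:indec}
Let $S_1,\ldots,S_k\subseteq V$ be disjoint smooth connected surfaces such that
each restriction $H^2(V)\to H^2(S_i)$ is onto, and let $V'$ be the blow-up of $V$
in their union. Then $I(V')\simeq I(V)/\langle[S_1],\ldots,[S_k]\rangle$ by
pull-back.
\end{lemma}
\begin{proof}
Let $F_i$ be the exceptional divisors. We have
$$
H^2(V')=H^2(V)\oplus\bigoplus_i\C F_i,\qquad
H^4(V')=H^4(V)\oplus\bigoplus_iH^2(S_i).
$$
By assumption, the summand $H^2(S_i)$ equals $F_i\cdot H^2(V)$. For $i\ne j$ we
have $F_iF_j=0$. By the key formula~\cite[Proposition~6.7]{ful:98}, the class
$F_i^2+[S_i]$ lies in the summand $H^2(S_i)$, where it is the first Chern class of
the normal bundle. Hence the products span
$(H^2(V)\cdot H^2(V)+\sum_i\C[S_i])\oplus\bigoplus_iH^2(S_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
This time we blow up the \emph{non-edges}. Applying Lemma~\ref{lem:blowup} to
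$1-e$ in place of $e$, we obtain the blow-up $Q'$ of $Q$ in
$Z':=\mu_M^2\setminus Z$, with sections $z_1,z_2$ and curves $C_u,C'_v$. Now $C_u$
meets $C'_v$ if and only if $(u,v)\in Z$.

Let $T:=Q'\times\proj^1$, and let $t$ be a homogeneous coordinate of the last
factor. The common zeros of $z_1,z_2,t$ correspond to the points of $Z$, and there
these sections are local coordinates. Let $P\to T$ be the $\proj^2$-bundle whose
coordinates $y_1,y_2,y_3$ have weights opposite to the degrees of $z_1,z_2,t$. The
hypersurface
$$
W_0:=\{y_1z_1+y_2z_2+y_3t=0\}\subseteq P
$$
is smooth. Over $T\setminus Z$ it is the projectivization of a vector bundle of
rank two, so it is rational. Its fiber over $(u,v)\in Z$ is a plane $P_{uv}$.

The fourfold $W_0$ contains the smooth surfaces
$$
S:=\{z_1=y_2=t=0\}=\bigsqcup_uS_u,\qquad
S':=\{y_1=z_2=t=0\}=\bigsqcup_vS'_v,
$$
where $S_u$ and $S'_v$ are $\proj^1$-bundles over $C_u$ and $C'_v$. They meet only
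if $(u,v)\in Z$, and then only in the point $(0:0:1)\in P_{uv}$. The intersection
is transversal, since $z_1,z_2,y_1,y_2$ are local coordinates of $W_0$ at that
point. We define $W$ by blowing up first $S$ and then the preimage of $S'$.

To see that $W$ is succinct, note that $S$ is a complete intersection in $P$. So
the blow-up of $P$ in $S$ is defined, in a $\proj^2$-bundle, by the condition that
$(a_1,a_2,a_3)$ be proportional to $(z_1,y_2,t)$. The strict transform of $W_0$ is
cut out by the further equation $y_1a_1+z_2a_2+y_3a_3=0$. The same applies to $S'$.
By transversality, $W$ is the fiber product of these two blow-ups over $W_0$. Now
use Lemma~\ref{lem:bundle}.

Next we compute $I(W_0)$. Let $\xi$ be the class of $\Oh_P(1)$. Removing finitely
many points from the threefold $T$ does not change its cohomology in degrees at
most four, and $T$ has no odd cohomology. The Leray--Hirsch theorem over
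$T\setminus Z$ and the Gysin sequence for the planes $P_{uv}$ therefore give
$H^3(W_0)=0$ and
$$
H^2(W_0)=H^2(T)\oplus\C\xi,\qquad
H^4(W_0)=J\oplus\bigoplus_{(u,v)\in Z}\C[P_{uv}],
$$
where $J:=H^4(T)\oplus\xi H^2(T)$. Since $H^4(T)$ is spanned by products, we have
$H^2(W_0)\cdot H^2(W_0)=J+\C\xi^2$. The elements of $J$ restrict to zero on
$P_{uv}$, and $\xi^2\cdot[P_{uv}]=1$. The normal bundle of $P_{uv}$ is the kernel of
$(y_1,y_2,y_3)\colon\Oh^3\to\Oh(1)$, so $[P_{uv}]^2=1$. It follows that
$\xi^2\equiv\sum[P_{uv}]$ modulo $J$, and thus
$$
I(W_0)=\C^Z/\langle(1,\ldots,1)\rangle.
$$

The intersection of the divisor $t=0$ with the preimage of $C_u$ is given by
$y_2z_2=0$. It is the reduced union of $S_u$ and the planes $P_{uv}$ with
$(u,v)\in Z$. The same argument applies to $C'_v$. So in $I(W_0)$ we have
\begin{equation}\label{eq:cuts}
[S_u]=-\sum_{v:\,(u,v)\in Z}[P_{uv}],\qquad
[S'_v]=-\sum_{u:\,(u,v)\in Z}[P_{uv}].
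\end{equation}

Lemma~\ref{lem:indec} applies to both blow-ups. Indeed, $H^2(S_u)$ and $H^2(S'_v)$
are spanned by the restrictions of $\xi$ and of an ample class on $T$. After the
first blow-up, the preimage of $S'_v$ represents the pull-back of $[S'_v]$. It is
the blow-up of $S'_v$ in one point for each neighbor $u$ of $v$, and the
corresponding exceptional curve is the restriction of the exceptional divisor over
$S_u$.

By~\eqref{eq:cuts}, $I(W)$ is therefore the quotient of $\C^Z$ by the rows of the
vertex-edge incidence matrix of $G$. Note that $(1,\ldots,1)$ is a sum of such
rows. As $G$ is bipartite, this matrix has rank $2M-c$, so
$$
\dim I(W)=|Z|-2M+c.
$$
Finally, $b_2(T)=b_4(T)=3+|Z'|$. This gives $b_2(W_0)=4+|Z'|$ and
$b_4(W_0)=6+2|Z'|+|Z|$. The two blow-ups add $2M$ to $b_2$, nothing to $b_3$, and
$4M+|Z|$ to $b_4$. Since $|Z|+|Z'|=M^2$, the stated formulas follow.
\end{proof}

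\section{Completeness for Polynomial Space}
In fixed dimension, the upper bounds follow from known algorithms of real
algebraic geometry. We include the argument because we need coefficients in
$\Z/\ell$ as well as products.

\begin{lemma}\label{lem:upper}
Fix $m$. Given a compact set $S\subseteq\R^N$ of dimension at most $m$ by an
existential formula over $\Z$, one can compute in polynomial space a simplicial
complex of exponential size that is homotopy equivalent to $S$.
\end{lemma}
\begin{proof}
Let $k:=2m+1$. The secant vectors of $S$ form a set of dimension at most $2m$, so
the linear maps $\R^N\to\R^k$ that are not injective on $S$ form a set with empty
interior. By (F1), this set lies in a hypersurface of exponential degree. Hence
some integer matrix of polynomial bit size is injective on $S$. Again by (F1), we
can find it by exhaustive search and compute a quantifier-free description of the
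image, all in polynomial space. So we may assume $S\subseteq\R^k$, with a
description of exponential size.

Enlarge the polynomials of this description to a stratifying
family~\cite[\S9.1]{bcr:98}. This takes $k$ rounds. In each round we make the
polynomials monic in the last remaining variable by a linear change of
coordinates, add their derivatives, and pass to subresultant coefficients. Since
$k$ is fixed, these steps and the listing of the realizable sign conditions take
polylogarithmic parallel time in the size of the data~\cite{ber:84,ren:92}.

The realizations of the sign conditions are the cells of a cylindrical
decomposition, and the closure of a cell is obtained by relaxing its strict
inequalities~\cite[\S9.1]{bcr:98}. In particular, we know the partial order of the
cells in $S$ given by inclusion of their closures. The closure of such a cell is
compact. It projects onto the closure of a cell in $\R^{k-1}$, and by Thom's lemma
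the fibers are points or intervals. A surjective semialgebraic map of compact
semialgebraic sets which is continuous and has contractible fibers is a homotopy
equivalence. So by induction all these closures are contractible. Attaching them
one at a time, in order of dimension, shows that $S$ is homotopy equivalent to the
order complex of its cells. This complex has dimension at most $k$, and hence
exponential size.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{thm:main}
Each of the following problems is $\PSPACE$-complete. Hardness holds already for
irreducible varieties that are defined as schemes by integer polynomials of degree
at most two.
\begin{enumerate}
\item Given a smooth projective rational fourfold $W$, compute the rank of the
product $\Hdr^2(W)\otimes\Hdr^2(W)\to\Hdr^4(W)$. The same holds for the rank of
$\pi_3(W)$.
\item For a fixed prime $\ell$, given a smooth projective surface $X$, decide
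whether $H^1(X,\Z/\ell)=0$. This remains hard under the promise that $\pi_1(X)$ is
trivial or isomorphic to $\Z/\ell$.
\item Given a simply connected smooth projective surface, decide whether its
intersection form is even. The same holds for deciding whether two such surfaces
are homeomorphic, even if they have equal Betti numbers and signatures.
\item Given a smooth affine surface $Y$, compute $\dim\Hdr^1(Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
We begin with the upper bounds. A projective variety becomes a compact
semialgebraic set if we replace each point by its Hermitian projector. For the
affine surface we use its one-point compactification $Y^+$, realized by
stereographic projection, and the Poincar\'e duality $H^1(Y)\simeq H_3(Y^+)$.
Lemma~\ref{lem:upper} provides simplicial models of these spaces.

Ranks, kernels, and characteristic polynomials of matrices over $\Q$ and $\Z/\ell$
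can be computed in polylogarithmic parallel time~\cite{ber:84,mul:87}. Thus we
obtain the cohomology over these fields, with its cup product, in polynomial
space. The intersection form of a simply connected surface is even if and only if
all squares of classes in $H^2(X,\Z/2)$ vanish. Up to sign, its signature is read
off from a characteristic polynomial by Descartes' rule. By (F4) this decides
homeomorphism. A smooth projective rational variety is simply connected, so
Whitehead's exact sequence~\cite{whi:50} gives
\begin{equation}\label{eq:pi3}
\operatorname{rank}\pi_3(W)=b_3+\tfrac12b_2(b_2+1)-r,
\end{equation}
where $r$ is the rank of the product in part~1.

For the lower bounds, let $\mathcal{L}\in\PSPACE$, and let $H_0$ be the graph that
Lemma~\ref{lem:machine} attaches to a word $x$. Let $H$ be $H_0$ with the additional
edge $\{\st,\rej\}$. Then $c=1$ if $x\in\mathcal{L}$, and $c=2$ otherwise. By
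Theorem~\ref{thm:quadrics} and Corollary~\ref{cor:affine}, we can compute equations
of degree at most two for all varieties of \S\ref{sec:graph} in polynomial time.

For parts 1, 2, and 4, let $p_0,\ldots,p_n$ be the first $n+1$ primes different from
$\ell$, and $M:=\ell p_0\cdots p_n$. Then each fiber of $\beta$ is a union of cosets
of $\mu_\ell$. Hence $\kappa=0$, and Theorem~\ref{thm:pi1} gives
$\pi_1(X)\simeq(\Z/\ell)^{c-1}$. This proves part~2. Part~4 follows from
Corollary~\ref{cor:affine}. For part~1 take $\ell=2$. Then $M$ is even and $|Z|$ is
divisible by four. By Theorem~\ref{thm:fourfold} we have $r\equiv c\pmod2$ and
$4\mid b_2(W)$. So by~\eqref{eq:pi3} the rank of $\pi_3(W)$ is also congruent to $c$
modulo two.

For part~3, let $p_0=2,p_1,\ldots,p_n$ be the first $n+1$ primes, $\ell:=2$, and
$M:=p_0\cdots p_n$. Now the fiber of $\beta$ over a string $b$ has
$\prod_{i:\,b_i=1}(p_i-1)$ elements. This number is odd only for $\acc$ and $\rej$.
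So if $c=2$, then both classes in $\mK$ have odd size. By Theorem~\ref{thm:parity},
$X(H)$ is simply connected, and its form is odd if and only if $x\in\mathcal{L}$.
Since $\PSPACE$ is closed under complement, the first assertion follows.

Finally, let $H'$ be $H_0$ with the additional edge $\{\st',\rej\}$, and construct
$X(H)$ and $X(H')$ with the same $M$ and $L$. The graph $H'$ is connected, so $X(H')$
is simply connected with an odd form. Neither of the two added edges belongs to
$H_0$, and the fibers of $\beta$ over $\st$ and $\st'$ have the same size. Hence
$|Z|$ is the same for $H$ and $H'$. By Theorem~\ref{thm:parity}, the two surfaces
have equal Betti numbers and signatures. By (F4), they are homeomorphic if and only
if $x\in\mathcal{L}$.
\end{proof}

By part~2, it is also $\PSPACE$-hard to decide whether a smooth projective surface
is simply connected, or whether its integral cohomology or its N\'eron--Severi group
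has torsion. We close with the class of varieties studied in~\cite{sch:11}.

\begin{corollary}
Given a smooth affine cubic hypersurface $X$ and a number $p$, it is $\PSPACE$-hard
to compute $\dim\Hdr^p(X)$.
\end{corollary}
\begin{proof}
Let the surface $Y\subseteq\C^N$ of Corollary~\ref{cor:affine} be defined by
$q_1,\ldots,q_k$ of degree at most two. The hypersurface $X\subseteq\C^{N+k}$ with
equation $\sum_iy_iq_i(x)=1$ is a bundle of affine spaces over $\C^N\setminus Y$. So
it is smooth, and the Gysin sequence gives
$\Hdr^{2N-4}(X)\simeq H^{2N-4}(\C^N\setminus Y)\simeq H^1(Y)$.
\end{proof}

\end{document}
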